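\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the optimal ampleness range for smooth toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
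We determine the optimal ampleness range of $K_X+\alpha D$ for smooth toroidal compactifications $(X,D)$ of arithmetic complex hyperbolic $n$-manifolds, over all but finitely many imaginary quadratic fields. The range is $\frac{3-n}{4}<\alpha<1$. The fields left out do not depend on $n$, and for congruence lattices there are $23$ of them. At the left endpoint the divisor is nef, and it has degree zero exactly on the totally geodesic four-punctured spheres. As applications, over the same fields we characterize the threefolds with ample canonical class, and for large discriminant we show that $\Omega^p_X$ is nef for all $p\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,D)$ be the smooth toroidal compactification of a complex hyperbolic manifold $\hh^n/\Gamma$, where $n\geq 2$ and $\Gamma$ is a non-uniform torsion free lattice whose parabolic elements are rotation free. The surfaces found by Hirzebruch \cite{Hir} show that $K_X$ need not be nef. G.~Di Cerbo and L.~F.~Di Cerbo \cite{DD} proved that this happens only in dimension two: if $n\geq 3$, then $K_X+\alpha D$ is ample for all $\alpha\in(0,1)$. One is thus led to look for the largest interval of coefficients $\alpha$ that works in a given dimension.

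Bakker and Tsimerman \cite{BT} proved that $K_X+\alpha D$ is ample for $1-\frac{n+1}{2\pi}<\alpha<1$. Memariansorkhabi and Yeung \cite{MY} recently showed that, for neat lattices, $K_X$ is ample when $n\geq 4$ but not always when $n=3$. Hence $(0,1)$ is the optimal range for threefolds. For surfaces the optimal range is $(\frac14,1)$, by a theorem of L.~F.~Di Cerbo and Stover \cite{DS}. Both sharp results come from Mori theory, which says nothing about negative $\alpha$, and to our knowledge the optimal range was not known in any dimension $n\geq 4$.

All the lattices known to us in dimension $n\geq 4$ are arithmetic. A non-uniform arithmetic lattice is defined by a Hermitian form over an imaginary quadratic field, whose discriminant we denote by $-d$. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,D)$ be the smooth toroidal compactification of $\hh^n/\Gamma$, with $n\geq 2$ and $\Gamma$ arithmetic. Assume that $d\geq 10^5$, or that $\Gamma$ is a congruence lattice and $d\geq 70$. Then
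\[
K_X+\alpha D\quad\text{is ample for all}\quad \alpha\in\Big(\frac{3-n}{4},\,1\Big).
\]
Moreover, the nef divisor $K_X+\frac{3-n}{4}D$ has degree zero on an irreducible curve if and only if the curve is a totally geodesic four-punctured sphere.
\end{theorem}

There is no assumption on the dimension, on the Hermitian form or on the depth of the cusps. The interval is $\pi/2$ times as long as the one in \cite{BT}, and for $n=2,3$ it is the interval of \cite{DS} and \cite{DD}. The modular curve of level three, used in \cite{MY} for a family of fields, shows that it can never be enlarged.

\begin{proposition}\label{sharp}
For $n\geq 2$, every commensurability class of non-uniform arithmetic lattices in $\mathrm{PU}(n,1)$ contains a congruence lattice with a smooth toroidal compactification on which $K_X+\alpha D$ is not ample for any $\alpha\notin(\frac{3-n}{4},1)$.
\end{proposition}

The first case of Theorem \ref{main} is part of a more general fact: when $d$ is large, ampleness can be tested on totally geodesic curves. Put $\lambda=(K_X+D)/(n+1)$.

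\begin{theorem}\label{geodesic}
Let $\Gamma$ be arithmetic, let $t>0$ and $A=4\pi t$, and assume that $\sqrt d>\frac98A^3\lfloor A^2\rfloor$. Then $(\lambda-tD)\cdot C>0$ for every irreducible curve $C\subset X$, with the exception of finitely many totally geodesic curves.
\end{theorem}

This is analogous to Shepherd-Barron's theorem \cite{SB} that a modular curve bounds the nef cone of the perfect cone compactification of $\mathcal A_g$.

We give two applications. The first shows that, under our hypotheses, curves like those of \cite{MY} are the only reason why a threefold can have non-ample canonical class.

\begin{corollary}\label{three}
Let $(X,D)$ be as in Theorem \ref{main}, with $n=3$. Then $K_X$ is ample if and only if $X$ contains no totally geodesic four-punctured sphere.
\end{corollary}

The second extends the nefness of $\Omega^n_X$, proved in \cite{DD} for $n\geq3$, to forms of lower degree. It fails for $p=2$.

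\begin{corollary}\label{forms}
If $\Gamma$ is arithmetic and $d\geq 2\cdot 10^6$, then $\Omega^p_X$ is nef for $3\leq p\leq n$.
\end{corollary}

Our results do not cover non-arithmetic lattices, non-congruence lattices with $d<10^5$, or all congruence lattices over the $23$ fields with $d<70$ (see Remark \ref{left}). So we leave the following question open.

\begin{question}
Is $K_X+\frac{3-n}{4}D$ nef for every smooth toroidal compactification of dimension $n\geq 4$?
\end{question}

The proofs start from the plurisubharmonic potential on a horoball introduced in \cite{BT}. To reach the optimal range we must use horoballs which overlap, and the potential stops being plurisubharmonic where they meet. Two overlapping horoballs determine a complex geodesic, and integrality of traces keeps the remaining cusps away from it. This leaves room to repair the potential. For Theorem \ref{geodesic} we insert a logarithmic pole along the geodesic. Such poles go back to Hwang and To \cite{HT}, and they were combined with repulsion between special subvarieties in \cite{BT16}. For congruence lattices we glue in a product of eta functions instead.

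Section \ref{prelim} fixes the notation and treats totally geodesic curves. Theorem \ref{geodesic} is proved in Section \ref{tubes}. In Section \ref{congruence} we study congruence lattices and prove Theorem \ref{main}. Section \ref{applications} contains the proofs of Proposition \ref{sharp} and of the two corollaries.

\section{Preliminaries, Notations and a Positivity Criterion}\label{prelim}

\subsection{Cusps, heights and complex geodesics}

Equip $V=\cc^{n+1}$ with a Hermitian form of signature $(n,1)$, linear in the first variable, and put $N(z)=-\ip zz$. Then $\hh^n$ is the projectivization of the cone $\{N>0\}$. For nonzero null vectors $v,w$, which we consider up to scalars of modulus one, set
\[
\nu_v=i\ip{\cdot}{v}v,\quad T_v=1+\nu_v,\quad y_v(z)=\frac{N(z)}{2|\ip zv|^2},\quad m(v,w)=|\ip vw|^2=-\tr(\nu_v\nu_w).
\]
We call $y_v$ the height with respect to $v$. Choose a null vector $v^*$ with $\ip{v^*}{v}=1$ and write $z=v^*+i\tau v+\sqrt2\,\zeta$ with $\zeta\perp v,v^*$. In these coordinates
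\[
N=2y_v,\qquad y_v=\im\tau-|\zeta|^2,
\]
and $T_v\in\mathrm{SU}(V)$ is the vertical translation $\tau\mapsto\tau+1$.

Each parabolic fixed point of $\Gamma$ is represented by a unique $v$ such that $T_v$ generates the group of vertical translations in $\Gamma$ at that point. We call $v$ a \emph{cusp vector}, and we write $\vv_\Gamma$ for the set of cusp vectors. The functions $q=e^{2\pi i\tau}$ and $\zeta$ are local coordinates on $X$ in which $D=\{q=0\}$, and the components of $D$ are Abelian varieties with negative normal bundle \cite{AMRT,Mok}. In particular, for $t>0$ the divisor $\lambda-tD$ is positive on all curves in $D$. The set $\vv_\Gamma$ consists of finitely many orbits and high horoballs are disjoint. Hence, for each $\epsilon>0$, the horoballs $\{y_v\geq\epsilon\}$ with $v\in\vv_\Gamma$ form a locally finite family.

Two independent null vectors $v,w$ span a plane $W$, which defines a complex geodesic $\hh_W\subset\hh^n$. Put $a=\sqrt{m(v,w)}$, choose phases so that $\ip vw=ia$, and parametrize $\hh_W$ by $\tau v+w/a$ with $\im\tau>0$. Up to a phase, the null vectors of $W$ are the $u=bv+cw$ with $b,c\in\rr$. On $\hh_W$, and in the basis $v,w/a$, we have
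\begin{equation}\label{line}
y_u=\frac{\im\tau}{|ac\tau-b|^2},\qquad
\nu_u=\begin{pmatrix}-abc&b^2\\-a^2c^2&abc\end{pmatrix}=b^2\nu_v+c^2\nu_w+\frac{bc}{a}[\nu_v,\nu_w],
\end{equation}
while $\nu_u$ vanishes on $W^\perp$. Write $z=z'+z''$ with $z'\in W$ and $z''\in W^\perp$, and put
\[
r=r_W(z)=\ip{z''}{z''}/N(z).
\]
This is an increasing function of the distance to $\hh_W$. We have $N(z')=(1+r)N(z)$, so $y_u(z')=(1+r)y_u(z)$ for $u\in W$. Thus \eqref{line} gives
\begin{equation}\label{pair}
(1+r)^2\,y_vy_w\leq 1/m(v,w).
\end{equation}

\begin{lemma}\label{triple}
Let $u\notin W$ be a null vector, and put $\beta=\ip{u''}{u''}>0$ and $\sigma=\tr(\nu_u\nu_v\nu_w)$. Then
\begin{gather}
2\beta\, y_u\leq(\sqrt{1+r}+\sqrt r)^2,\label{far}\\
2\im\sigma=m(v,w)\,\beta,\label{imag}\\
\begin{split}
|\sigma|^2&=m(u,v)\,m(v,w)\,m(w,u),\\
2\re\sigma&=m(u,w)+m(u,v)\,m(v,w)-m(u,T_vw).
\end{split}\label{real}
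\end{gather}
\end{lemma}

\begin{proof}
We have $N(u')=\beta$. The Cauchy--Schwarz inequality on $W^\perp$ and its reverse on $W$ give $|\ip zu|\geq\sqrt{\beta N(z)}\,(\sqrt{1+r}-\sqrt r)$, which is \eqref{far}. Next, $i\sigma=\ip uw\ip wv\ip vu$. So the Gram determinant of $u,v,w$ equals $-2\im\sigma$. It also equals $-m(v,w)\beta$, which proves \eqref{imag}. The identities \eqref{real} follow from the formula for $i\sigma$ and from $\ip{T_vw}{u}=\ip wu+i\ip wv\ip vu$.
\end{proof}

\subsection{A positivity criterion}

Let $\omega=-i\partial\bar\partial\log N$ be the invariant K\"ahler form. A function $F$ on $\hh^n$ is \emph{$\omega$-psh} if $F-\log N$ is plurisubharmonic on the cone. We say that $G$ \emph{supports} $F$ at $z$ if $G$ is $\omega$-psh near $z$, $G\leq F$ near $z$, and $G(z)=F(z)$. By the sub-mean value inequality, an upper semicontinuous function which is supported at every point is $\omega$-psh.

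Put $h(s)=s-1-\log s$ for $s\geq1$, and $h(s)=0$ for $s\leq 1$. For $A>0$, the horoball potential of \cite{BT} is
\[
F_v=-h(Ay_v).
\]
It is $\omega$-psh, since $\chi(y)=-h(Ay)-\log y$ is convex and decreasing and $-y_v$ is plurisubharmonic. More precisely, $\chi'\leq -A$, so
\begin{equation}\label{levi}
\omega+i\partial\bar\partial F_v\geq A\, i\partial\bar\partial|\zeta|^2.
\end{equation}

In the metric induced by $\omega$, the frame $q^{-1}dq\wedge d\zeta_1\wedge\dots\wedge d\zeta_{n-1}$ of $K_X+D$ has squared norm proportional to $y_v^{n+1}$. So $\lambda$ has a metric with curvature $\omega$ and with local weight $-\log y_v$ near $D$. In particular $\lambda\cdot C=\frac1{2\pi}\int_C\omega>0$ for every curve $C\not\subset D$.

\begin{lemma}\label{criterion}
Let $A=4\pi t>0$, and let $F$ be a $\Gamma$-invariant $\omega$-psh function such that
\begin{equation}\label{growth}
F\leq\log y_v-Ay_v+O(1)\quad\text{on }\{y_v\geq1\},\text{ for each }v\in\vv_\Gamma.
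\end{equation}
If $C\not\subset D$ is an irreducible curve on which $F\not\equiv-\infty$, then $(\lambda-tD)\cdot C\geq0$. If equality holds, then $F-\log N$ is harmonic along the local holomorphic lifts of $C\setminus D$ to the cone.
\end{lemma}

\begin{proof}
Multiply the metric of $\lambda$ by $e^{-F}$ and divide it by the canonical singular metric of $tD$. We obtain a singular metric on $\lambda-tD$ with curvature $\omega+i\partial\bar\partial F$ outside $D$. Near $D$ its weight is
\[
F-\log y_v-t\log|q|^2=F-\log y_v+Ay_v+A|\zeta|^2.
\]
This function is locally bounded above, so it extends plurisubharmonically across $D$. The curvature therefore restricts to a positive measure on the normalization of $C$, with mass $2\pi(\lambda-tD)\cdot C$.
\end{proof}

\subsection{Totally geodesic curves}

An irreducible curve $C\not\subset D$ is \emph{totally geodesic} if an open piece of it lifts to some $\hh_W$. The normalization of $C\setminus D$ is then $\hh_W/\Gamma_W$, where $\Gamma_W$ is the stabilizer of $W$. If this surface has genus zero and four punctures, we call $C$ a totally geodesic four-punctured sphere. For $n=2$, the following lemma is essentially contained in \cite{DS}.

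\begin{lemma}\label{spheres}
Let $C$ be totally geodesic, and let $\hh_W/\Gamma_W$ have genus $g$ and $k$ punctures. Then every branch of $C$ meeting $D$ is transverse to it, and
\[
2\lambda\cdot C=2g-2+k,\qquad D\cdot C=k.
\]
Moreover $(4\lambda-D)\cdot C\geq0$, with equality if and only if $(g,k)=(0,4)$.
\end{lemma}

\begin{proof}
A loop around a puncture gives a parabolic element of $\Gamma_W$. It has a unipotent lift, which must be trivial on the positive definite space $W^\perp$. Hence it is a power of $T_v$ for some cusp vector $v\in W$. Since $T_v\in\Gamma_W$, it equals $T_v^{\pm1}$. Thus the branch of $C$ is given by $\zeta=\mathrm{const}$ and has $q$ as a coordinate, so $D\cdot C=k$. The formula for $\lambda\cdot C$ is the Gauss--Bonnet theorem.

Now $(4\lambda-D)\cdot C=4g-4+k$ and $2g-2+k>0$, so we only need to exclude $(g,k)=(0,3)$. In that case $\Gamma_W$ is freely generated by $T_v$ and $T_w$, and $T_v^{\pm1}T_w^{\pm1}=T_u^{\pm1}$ in $\Gamma$, for suitable signs and cusp vectors $u,v,w\in W$. Both sides are the identity on $W^\perp\neq0$, so they are equal as matrices. Taking traces we get $m(v,w)=0$. Then $v=w$, which is absurd.
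\end{proof}

\subsection{Arithmetic lattices}\label{arith}

From now on $\Gamma$ is arithmetic. This means that there are an imaginary quadratic field $E$, of discriminant $-d$, an $E$-structure $V_E\subset V$ on which the form is $E$-valued, and an $\mathcal O_E$-lattice $\Lambda\subset V_E$, such that $\Gamma$ is commensurable with the image of $\mathrm{SU}(\Lambda)$. We say that $\Gamma$ is a \emph{congruence lattice} if it contains the image of a principal congruence subgroup of $\mathrm{SU}(\Lambda)$.

Let $\mathbf G$ be the $\qq$-group $\mathrm{SU}(V_E)$, and let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\mathbf G(\qq)$. The group $\widetilde\Gamma$ is commensurable with $\mathrm{SU}(\Lambda)$, so it preserves an $\mathcal O_E$-lattice. For $v\in\vv_\Gamma$, a power of $T_v$ lies in $\mathrm{SU}(\Lambda)$. Hence $\nu_v$ is defined over $E$ and $T_v\in\widetilde\Gamma$. It follows that the ring
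\[
\mathcal R=\zz[\nu_v: v\in\vv_\Gamma]
\]
is discrete in $\mathrm{End}(V)$ and that its elements have traces in $\mathcal O_E$. It is normalized by $\Gamma$. The discriminant will enter only through the equality $2\im\mathcal O_E=\sqrt d\,\zz$.

\begin{lemma}\label{finite}
For each $c>0$, the pairs of distinct cusp vectors with $m(v,w)\leq c$ form finitely many $\Gamma$-orbits. The complex geodesics that they span form a locally finite family.
\end{lemma}

\begin{proof}
By \eqref{line}, the horoball $\{y_w\geq1/c\}$ meets the horosphere $\{y_v=1\}$, on which the stabilizer of $v$ acts cocompactly. This gives the first claim. The plane $W$ is defined over $E$, so $\hh_W/\Gamma_W$ has finite area by the theorem of Borel and Harish-Chandra. As in the proof of Lemma \ref{spheres}, its punctures go to $D$. So it maps properly to $\hh^n/\Gamma$, which gives the second claim.
\end{proof}

\section{Curves which are not totally geodesic}\label{tubes}

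This section is devoted to the proof of Theorem \ref{geodesic}. We first construct disjoint tubes which contain the points where the horoball potential fails to be $\omega$-psh, and then we modify the potential inside them.

Fix $A>0$ with $A^2\notin\zz$, put $M=\lfloor A^2\rfloor$, and assume that $\sqrt d>\frac98A^3M$. Rescale each cusp vector so that $\nu_v$ generates $\mathcal R\cap\rr\nu_v$, and let $\vv$ be the resulting $\Gamma$-invariant set. The rescaling multiplies each height by a positive integer, and only finitely many integers occur. So the finiteness statements of Section \ref{prelim} hold for $\vv$. If $x\neq 0$ is a null vector with $\nu_x\in\mathcal R$, then a power of $T_x$ lies in $\widetilde\Gamma$. Hence $x$ is proportional to some $v\in\vv$, and $y_v\geq y_x$.

Call a plane $W$ \emph{short} if it is spanned by $v,w\in\vv$ with $m(v,w)<A^2$. For a short plane we choose such a pair with $m(v,w)=a^2$ minimal. Then $a^2$ is an integer between $1$ and $M$. Put
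\[
\kappa=\kappa_W=A/a>1,\qquad y=\max_{v\in\vv}y_v,\qquad y_W=\max_{v\in\vv\cap W}y_v,
\]
and define the closed tube
\[
\tube_W=\{\,r_W\max(1,Ay_W)\leq\kappa-1\,\}.
\]
The tubes form a locally finite family by Lemma \ref{finite}.

\begin{lemma}\label{repulsion}
Let $W$ be short, let $\epsilon=3/(4AM)$, and suppose that $r_W(z)\leq\kappa-1$. Then:
\begin{enumerate}
\item $y_u(z)<\epsilon<1/A$ for all $u\in\vv\setminus W$;
\item there are distinct $v_1,v_2\in\vv\cap W$ with $y_{v_1}(z)\,y_{v_2}(z)\geq\epsilon/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\sigma\in\mathcal O_E$, equation \eqref{imag} gives $\beta\geq\sqrt d/a^2$. Write $a=A(1-s^2)$ with $0<s<1$. By \eqref{far},
\[
y_u\leq\frac{a^2(\sqrt\kappa+\sqrt{\kappa-1})^2}{2\sqrt d}=\frac{A^2(1-s)(1+s)^3}{2\sqrt d}\leq\frac{27A^2}{32\sqrt d}<\epsilon.
\]

(2) By \eqref{line}, we have $\nu_x\in\mathcal R$ for all $x$ in the lattice $\zz v+\zz aw$. On this lattice $x\mapsto1/y_x(z')$ is a positive definite quadratic form of determinant $a^4$. The values of a binary form on a reduced basis have product at most $\frac43$ times the determinant. For such a basis $x_1,x_2$ we get
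\[
y_{x_1}(z)\,y_{x_2}(z)\geq\frac{3}{4a^4\kappa^2}=\frac{3}{4a^2A^2}\geq\frac\epsilon A.
\]
It remains to take $v_j\in\vv$ proportional to $x_j$.
\end{proof}

\begin{lemma}\label{disjoint}
The tubes $\tube_W$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $z\in\tube_W\cap\tube_{W'}$ with $W\neq W'$. If $Ay(z)>1$, choose $v$ with $y_v(z)=y(z)$. By Lemma \ref{repulsion}(1), $v\in W\cap W'$. Adding a multiple of $v$ to $z$ changes neither $r_Wy_v$ nor $r_{W'}y_v$. We use this to move $z$ to a point with $y_v=1/A$.

In all cases we now have a point with $r_W\leq\kappa_W-1$ and $r_{W'}\leq\kappa_{W'}-1$, at which either $y_W\leq1/A$, or $y_W>1/A=y_v$ for some $v\in\vv\cap W$. At this point two elements of $\vv\cap W$ have height at least $\epsilon$. This is clear in the second case, and it follows from Lemma \ref{repulsion}(2) in the first. One of the two is not in $W'$, which contradicts Lemma \ref{repulsion}(1).
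\end{proof}

For a short plane $W$, define
\[
F_W(z)=-\kappa\, h\big(a\,y_W(z')\big)-\kappa\log\frac{1+r}{\kappa}+(\kappa-1)\log\frac{r}{\kappa-1}.
\]

\begin{lemma}\label{pole}
The function $F_W$ is $\omega$-psh. It satisfies $F_W\leq-h(Ay_W)$, with equality on the boundary of $\tube_W$.
\end{lemma}

\begin{proof}
Up to an additive constant,
\[
F_W-\log N=\kappa\big[-h(a\,y_W(z'))-\log N(z')\big]+(\kappa-1)\log\ip{z''}{z''}.
\]
The last term is plurisubharmonic. By \eqref{pair} and the minimality of $a$, the horodiscs $\{ay_v>1\}\subset\hh_W$, for $v\in\vv\cap W$, are disjoint. Hence $h(ay_W)=\sum_vh(ay_v)$ on $\hh_W$. So the bracket is of class $C^{1,1}$ and has nonnegative Levi form almost everywhere. This proves the first claim.

Now fix $z'$ and let $r$ vary. Put $s=a\,y_W(z')$ and $x=Ay_W(z)=\kappa s/(1+r)$. Then
\[
\frac{d}{dr}\big(-h(x)-F_W\big)=\frac{r\max(1,x)-(\kappa-1)}{r(1+r)}.
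\]
The numerator increases strictly from $1-\kappa$ to $+\infty$, and it vanishes on the boundary of the tube. So it suffices to check that $F_W=-h(x)$ at its zero. If $s\leq1$, the zero is $r=\kappa-1$, and both sides vanish there. If $s>1$, then at the zero we have $x=\kappa(s-1)+1$, $r=(\kappa-1)/x$ and $1+r=\kappa s/x$. Therefore
\[
F_W=-\kappa(s-1-\log s)-\kappa\log(s/x)-(\kappa-1)\log x=-h(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Choose $t'>t$ so close to $t$ that $A=4\pi t'$ satisfies the assumptions of this section. Define $F=F_W$ on each tube $\tube_W$, and $F=-h(Ay)$ outside the tubes. By Lemma \ref{repulsion}(1), $h(Ay)=h(Ay_W)$ near $\tube_W$. Hence Lemmas \ref{disjoint} and \ref{pole} show that $F$ is well defined, that $e^F$ is continuous, and that $F_W$ supports $F$ at every point of $\tube_W$.

Let $z$ lie outside the tubes. If $Ay(z)<1$, then $F=0$ near $z$. If $Ay(z)\geq1$, we claim that only one $v\in\vv$ has $y_v(z)=y(z)$. Indeed, by \eqref{pair} two such vectors would span a short plane $W$ with $(1+r_W)y\leq1/a$ at $z$. This gives $r_WAy\leq\kappa-Ay\leq\kappa-1$, so that $z\in\tube_W$. The claim follows, and $F=F_v$ near $z$.

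Thus $F$ is $\omega$-psh. It is $\Gamma$-invariant, and it satisfies \eqref{growth} because $F\leq-h(Ay)$. It equals $-\infty$ only on the geodesics $\hh_W$ with $W$ short, and these form finitely many orbits. By Lemma \ref{criterion}, $(\lambda-t'D)\cdot C\geq0$ for all irreducible $C\not\subset D$, apart from finitely many totally geodesic curves. Since $\lambda\cdot C>0$, this implies $(\lambda-tD)\cdot C>0$. Curves in $D$ were treated in Section \ref{prelim}.
\end{proof}

\section{Congruence lattices and the optimal range}\label{congruence}

We now return to the cusp vectors $\vv_\Gamma$. The numbers $m(v,w)$, for $v,w\in\vv_\Gamma$, are integers. We call their greatest common divisor the \emph{level} $\ell$ of $\Gamma$. We first show that, for congruence lattices, our standing assumptions force $\ell\geq5$. This keeps the cusps further from the short geodesics, and it allows us to use modular forms for $\Gamma_0(\ell)$ on them.

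\begin{proposition}\label{level}
If $\Gamma$ is a congruence lattice, then $\ell=m(v,w)$ for some cusp vectors $v,w$, and $\ell\geq5$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the closure of $\widetilde\Gamma$ in the finite adelic group $\mathbf G(\mathbb A_f)$. The congruence hypothesis gives $\widetilde\Gamma=\mathbf G(\qq)\cap\mathcal K$. By strong approximation \cite[Theorem 7.12]{PR}, $\mathbf G(\qq)$ is dense in $\mathbf G(\mathbb A_f)$. Hence $\mathcal K$ is open and $\mathbf G(\mathbb A_f)=\mathcal K\,\mathbf G(\qq)$.

Call a square-zero element $\nu$ of $\mathrm{Lie}(\mathbf G)(\qq_p)$ \emph{$p$-good} if the adele equal to $1+\nu$ at $p$ and to $1$ elsewhere lies in $\mathcal K$. This property is preserved under multiplication by $\zz_p$ and under conjugation by $\mathcal K$. Since $\mathcal K$ is closed and $\zz$ is dense in $\prod_p\zz_p$, a rational $\nu$ is $p$-good for all $p$ if and only if $1+\nu\in\widetilde\Gamma$.

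For a null vector $e\in V_E$, the endomorphism $\mu_e=\sqrt d\,\nu_e$ is defined over $E$. Given distinct cusp vectors $v,w$, we can write
\[
\nu_v=s\mu_e,\quad\nu_w=s'\mu_f,\qquad e,f\in V_E,\quad\ip ef=1,\quad s,s'\in\qq_{>0},
\]
and then $m(v,w)=dss'$. For each prime $p$, choose a pair with $\ord_pm(v,w)=\ord_p\ell$, and call its data $e_p,f_p,s_p,s'_p$. We may use the same data for almost all $p$; let $e,f$ be the vectors of these common data. Choose $s\in\qq_{>0}$ with $\ord_ps=\ord_ps_p$ for all $p$, and put $s'=\ell/(ds)$. Then $\ord_p s'=\ord_p s'_p$, so $s\mu_{e_p}$ and $s'\mu_{f_p}$ are $p$-good.

By Witt's theorem there is an isometry $\gamma_p$ of $V_E$ taking $e,f$ to $e_p,f_p$. As $n\geq2$, we can correct it on $\{e,f\}^\perp$ so that it has determinant one. We take $\gamma_p=1$ for almost all $p$. Choose $\gamma\in\mathbf G(\qq)$ with $(\gamma_p)_p\in\mathcal K\gamma$. Then $s\mu_{\gamma e}$ and $s'\mu_{\gamma f}$ are $p$-good for all $p$. So they equal $j\nu_v$ and $j'\nu_w$, for some cusp vectors $v,w$ and positive integers $j,j'$. We obtain $jj'm(v,w)=dss'=\ell$, hence $m(v,w)=\ell$.

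The element $T_vT_w$ is the identity on $W^\perp$, and on $W$ it has determinant $1$ and trace $2-\ell$. If $\ell\leq4$, its eigenvalues have modulus one and are not all equal. It is then a nontrivial elliptic element or a parabolic element with a rotational part, and $\Gamma$ contains neither.
\end{proof}

\begin{lemma}\label{integral}
Let $W$ be spanned by cusp vectors $v,w$ with $m(v,w)=\ell$, and let $u\in\vv_\Gamma$.
\begin{enumerate}
\item If $u\notin W$, then $\beta=\ip{u''}{u''}\geq\sqrt d$.
\item If $u=bv+cw$ is as in \eqref{line}, then $b^2$, $c^2$ and $\sqrt\ell\,bc$ are integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $T_vw=w+\sqrt\ell\,v$ is a cusp vector. In case (1), the identities \eqref{real} show that $\sigma/\ell\in E$ has integral trace and norm. So \eqref{imag} gives $\beta=2\im(\sigma/\ell)\in\sqrt d\,\zz$. In case (2), the values of $m(u,\cdot)/\ell$ at $w$, $v$ and $T_vw$ are the integers $b^2$, $c^2$ and $(b-\sqrt\ell\,c)^2$. Hence $\sqrt\ell\,bc$ is rational, and its square is an integer.
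\end{proof}

The next lemma provides the function that we shall glue in. For $\ell\neq7$ it comes from the Petersson norm of the cusp form of weight four on $\Gamma_0(\ell)$.

\begin{lemma}\label{eta}
For $5\leq\ell\leq9$ there is a smooth $\Gamma_0(\ell)$-invariant function $U$ on the upper half plane such that:
\begin{enumerate}
\item $U-\log\im\tau$ is subharmonic;
\item $U\leq0.85$;
\item $U\geq\log(\pi\im\tau)$ whenever $1/\pi\leq\im\tau\leq1/\sqrt\ell$;
\item for $u$ as in Lemma \ref{integral}(2), $U\leq\log y_u-\pi y_u+O(1)$ on $\{y_u\geq1\}$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\mathrm{SL}_2(\zz)$-invariant function
\[
\Phi(\tau)=\log\big(\im\tau\,|\eta(\tau)|^4\big)=\log\im\tau-\frac\pi3\im\tau+4\sum_{k\geq1}\log|1-e^{2\pi ik\tau}|.
\]
For $\im\tau\geq\sqrt3/2$ the last term is less than $0.0175$. Hence, everywhere,
\[
\Phi\leq\log(3/\pi)-1+0.0175<-1.0286.
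\]
Define
\[
U(\tau)=\log\frac{\pi}{\sqrt\ell}+\sum_{j\mid\ell}c_j\Big(\Phi(j\tau)-\Phi\big(ij/\sqrt\ell\big)\Big),
\]
where the nonzero coefficients are those in the table. The third column gives lower bounds for the values $\Phi(ij/\sqrt\ell)=\Phi(i\sqrt\ell/j)$, obtained from the series above.
\[
\begin{array}{c|c|c|c}
\ell&\text{coefficients}&\text{values of }\Phi&\sup U\\ \hline
5&c_1=c_5=1/2&\Phi(i\sqrt5)>-1.5369&<0.85\\
6&c_1=c_2=c_3=c_6=1/4&\Phi(i\sqrt6)>-1.6693&<0.60\\
 & &\Phi(i\sqrt{3/2})>-1.0817& \\
7&c_1=c_7=3/8&\Phi(i\sqrt7)>-1.7977&<0.75\\
8&c_2=c_4=1/2&\Phi(i\sqrt2)>-1.1350&<0.22\\
9&c_3=1&\Phi(i)>-1.0547&<0.08
\end{array}
\]
The last column follows from the third; for instance, if $\ell=5$ then $U<0.3401+1.5369-1.0286$. This proves (2). Statement (1) holds because $\sum c_j\leq1$.

For (3), put $f(y)=U(iy)-\log(\pi y)$. We have $U(\tau)\geq U(i\im\tau)$ and $f(1/\sqrt\ell)=0$, so it suffices to show that $f$ decreases for $y\geq1/\pi$. Now
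\[
f'(y)=\frac{\sum c_j-1}{y}-\frac\pi3\sum_jc_j\,j\,E_2(ijy),\qquad E_2(iy)=1-24\sum_{k\geq1}\frac{k}{e^{2\pi ky}-1}.
\]
The function $E_2(iy)$ is increasing, and at $y=1/\pi$, $2/\pi$, $3/\pi$ it exceeds $-3.9$, $0.5$, $0.9$ respectively. Thus $\sum c_jjE_2(ijy)>0$ for $y\geq1/\pi$ in each of the five cases.

For (4), conjugate the matrix $\nu_u$ of \eqref{line} by $\tau\mapsto j\tau$. The result is an integral nilpotent matrix whose entries have greatest common divisor $k_j=\gcd(jb^2,\ell c^2/j)$. So $j\tau$ is $\mathrm{SL}_2(\zz)$-equivalent to a point with imaginary part $k_jy_u$. We claim that there are divisors $k'_j$ of $\ell$ with $k_j\geq k'_j$ and $\sum c_jk'_j=3$. Recall that $\ell b^2c^2$ is a square.
\begin{itemize}
\item If $\ell=9$, then $3\mid k_3$.
\item If $\ell=8$, then $b^2$ or $c^2$ is even. So $k_2$ and $k_4$ are even and one of them is divisible by $4$.
\item If $\ell=5,6,7$, each prime $p\mid\ell$ divides $b^2$ or $c^2$. In the first case $p\mid k_j$ whenever $p\nmid j$, and in the second $p\mid k_j$ whenever $p\mid j$. So we can take the $k'_j$ to run over the divisors of $\ell$, whose sum is $6$, $12$, $8$ respectively.
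\end{itemize}
Since $\log s-\pi s/3$ decreases for $s\geq1$, we conclude that for $y_u\geq1$
\[
U\leq\sum_jc_j\Big(\log(k'_jy_u)-\frac\pi3k'_jy_u\Big)+O(1)\leq\log y_u-\pi y_u+O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{glue}
Let $\Gamma$ be a congruence lattice with $d\geq70$. Then $(4\lambda-D)\cdot C>0$ for every irreducible curve $C\not\subset D$ which is not totally geodesic.
\end{proposition}

\begin{proof}
Take $A=\pi$, and put $y=\max_{v\in\vv_\Gamma}y_v$ and $F_0=-h(\pi y)$. Call a point \emph{bad} if $y_v=y_w=y\geq1/\pi$ there, for two distinct cusp vectors $v,w$. Near any other point, $F_0$ agrees with some $F_v$. At a bad point, \eqref{pair} gives $m(v,w)\leq\pi^2<10$. Since $\ell\geq5$, this forces $m(v,w)=\ell$. So if $\ell\geq10$ there are no bad points, and we put $F=F_0$.

Suppose that $\ell\leq9$. For each ordered pair $P=(v,w)$ of cusp vectors with $m(v,w)=\ell$, let $W$ be its span and let $\tau$ be the coordinate of $z'$ on $\hh_W$, as in \eqref{line}. Define
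\[
F_P(z)=U(\tau)-\log(1+r)+\frac{\varrho}{200},\qquad\varrho=\frac{r}{1+r}.
\]
In ball coordinates in which $\hh_W=\{z_2=\dots=z_n=0\}$, we have
\begin{equation}\label{rho}
\varrho=\sum_{j\geq2}\sum_{k\geq0}|z_1^kz_j|^2.
\end{equation}
Hence $F_P-\log N=\big(U-\log N(z')\big)+\varrho/200$ is a sum of two plurisubharmonic functions. Put $x=0.188$, so that
\begin{equation}\label{pass}
\frac{\pi}{2\sqrt d}\leq x,\qquad x-1-\log x>0.855.
\end{equation}
Let $\Omega_P$ be the closed set on which $\pi y_u\leq2-x$ for all $u\in\vv_\Gamma\setminus W$. We define the $\Gamma$-invariant function
\[
F(z)=\max\Big(F_0(z),\ \sup_{P:\,z\in\Omega_P}F_P(z)\Big),
\]
and we check in four steps that Lemma \ref{criterion} applies to it.

\emph{Step 1: locally, only finitely many functions matter.} On a compact set, the inequality $F_P\geq F_0$ bounds $r_W$. By Lemma \ref{finite}, this leaves finitely many planes $W$, and in each of them the pairs $P$ form finitely many $\Gamma_W$-orbits. The matrix units in the basis $v,w/\sqrt\ell$ are rational multiples of $\nu_v$, $\nu_w$, $\nu_v\nu_w$ and $\nu_w\nu_v$. So a finite index subgroup of $\Gamma_0(\ell)$, acting trivially on $W^\perp$, lies in $\widetilde\Gamma$. It preserves $F_P$, and it has finite index in $\Gamma_W$ because it has finite covolume. Thus each $W$ contributes finitely many functions. In particular the supremum is attained whenever it exceeds $F_0$, and $F$ is upper semicontinuous.

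\emph{Step 2: $F_P<F_0$ on the boundary of $\Omega_P$.} At a boundary point, $\pi y_u=2-x$ for some $u\notin W$. Since $(2-x)/\pi>1/\sqrt\ell$, inequality \eqref{pair} gives $y=y_u$. Let $\theta=(\sqrt{1+r}+\sqrt r)^2$. By \eqref{far}, Lemma \ref{integral}(1) and \eqref{pass}, we have $\theta\geq(2-x)/x$. Hence
\[
1+r=\frac{(\theta+1)^2}{4\theta}\geq\frac{1}{x(2-x)}.
\]
Using Lemma \ref{eta}(2) and \eqref{pass}, we get
\[
F_P\leq0.855+\log x+\log(2-x)<x-1+\log(2-x)=F_0.
\]

\emph{Step 3: $F$ is $\omega$-psh.} Let $z$ be a bad point and let $P=(v,w)$ be a corresponding pair. Then $y(z)\leq1/\sqrt\ell$, so $z\in\Omega_P$. By \eqref{pair}, $\im\tau=(1+r)y$ lies between $1/\pi$ and $1/\sqrt\ell$. So Lemma \ref{eta}(3) gives
\[
F_P(z)\geq\log(\pi y)\geq0\geq F_0(z).
\]
Consequently, at an arbitrary point $z$ one of two things happens. Either $F(z)=F_P(z)$ for some $P$ with $z\in\Omega_P$, and then $z$ is interior to $\Omega_P$ by Step 2. Or $F(z)=F_0(z)$ and $z$ is not bad. In the first case $F_P$ supports $F$ at $z$, and in the second some $F_v$ does.

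\emph{Step 4: $F$ satisfies \eqref{growth}.} This is clear for $F_0$. If $y_u(z)\geq1$ and $z\in\Omega_P$, then $u\in W$. Since $y_u(z')=(1+r)y_u(z)$, Lemma \ref{eta}(4) gives $F_P(z)\leq\log y_u(z)-\pi y_u(z)+O(1)$, uniformly in $P$.

For every $\ell\geq 5$ we now have a function $F$ as in Lemma \ref{criterion}, with $t=\frac14$, which is finite everywhere. So $(4\lambda-D)\cdot C\geq0$. Suppose that equality holds. Then $F-\log N$ is harmonic on a small disc lifting a piece of $C$. By the maximum principle, the function $F_v$ or $F_P$ which supports $F$ at the center agrees with $F$ on a smaller disc. If it is $F_v$, then $\zeta$ is constant on that disc by \eqref{levi}. If it is $F_P$, then $\varrho$ is harmonic on the disc. By \eqref{rho} all the $z_1^kz_j$ are then constant, so the disc lies in $\hh_W$. In both cases $C$ is totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
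The divisor $4\lambda-D$ is positive on the curves in $D$. It is also positive on every other irreducible curve which is not totally geodesic. For congruence lattices this is Proposition \ref{glue}. For $d\geq10^5$ it is Theorem \ref{geodesic} with $t=\frac14$, since $\frac98\cdot\pi^3\cdot9<314<\sqrt{10^5}$. By Lemma \ref{spheres}, $4\lambda-D$ is therefore nef, and it has degree zero exactly on the totally geodesic four-punctured spheres.

The divisor $\lambda-tD$ is ample for small $t>0$, for instance by the theorem of \cite{BT} quoted in the introduction. By convexity it is ample for $0<t<\frac14$. To conclude, note that $K_X+\alpha D=(n+1)(\lambda-tD)$ with $t=(1-\alpha)/(n+1)$.
\end{proof}

\begin{remark}\label{left}
For congruence lattices, the hypothesis on $d$ is needed only when $5\leq\ell\leq8$. It was not used for $\ell\geq10$. For $\ell=9$, the identities \eqref{imag} and \eqref{real} show that $-\beta^2$ is a square modulo $36$, so $\beta\geq\sqrt8$. Since $U<0.08$ in this case, the proof goes through with $x=0.56$.
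\end{remark}

\section{Applications}\label{applications}

We begin with the optimality of the range. The construction is that of \cite{MY}, carried out in an arbitrary Hermitian space.

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose null vectors $e,f\in V_E$ with $\ip ef=\sqrt{-d}$, and let $\Lambda$ be the sum of $\mathcal O_Ee+\mathcal O_Ef$ and a lattice in $\{e,f\}^\perp$. Acting on $e,f$, the group $\mathrm{SL}_2(\zz)$ embeds in $\mathrm{SU}(\Lambda)$. Let $\Gamma$ be the image of the group of elements of $\mathrm{SU}(\Lambda)$ congruent to $1$ modulo $3$. The eigenvalues of an elliptic or parabolic element of this group are roots of unity by Kronecker's theorem. Being congruent to $1$ modulo $3$, they equal $1$. So $\Gamma$ is torsion free and its parabolic elements are rotation free.

The principal modular curve of level three is a sphere with four punctures. We get a nonconstant map $\mathbb P^1\to X$ on which $\lambda$ has degree $1$ and $D$ has degree at least $4$. Hence $\lambda-tD$ is not ample for $t\geq\frac14$. For $t\leq0$ its restriction to $D$ is not ample.
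\end{proof}

Next we turn to threefolds.

\begin{proof}[Proof of Corollary \ref{three}]
By Theorem \ref{main}, $K_X$ is nef and has degree zero exactly on the totally geodesic four-punctured spheres. A nef canonical divisor on a smooth projective threefold is semiample \cite{Kol}. So $K_X$ is ample if and only if it is positive on every curve.
\end{proof}

Finally, we use Theorem \ref{geodesic} beyond the value $t=\frac14$.

\begin{proof}[Proof of Corollary \ref{forms}]
We show that $\Omega^p_X$ is nef on the normalization $\widetilde C$ of each irreducible curve $C$. If $C\subset D$, this holds because $\Omega^1_X|_D$ is an extension of the trivial bundle $\Omega^1_D$ by the ample bundle $\mathcal O_D(-D)$.

Let $C\not\subset D$. We first recall why the twisted bundle $\Omega^1_X(\log D)\langle-\lambda\rangle$ is nef on $\widetilde C$. The bisectional curvature of $\omega$ on unit vectors $\xi_1,\xi_2$ is $-1-|(\xi_1,\xi_2)|^2$. So the induced metric on $T_X(-\log D)\langle\lambda\rangle$ is Griffiths seminegative outside $D$. Near $D$ it equals $|d\zeta|^2+|\partial y_v|^2/y_v$, which is locally bounded above. Hence every twisted line subbundle on $\widetilde C$ has nonpositive degree, as required.

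If $C$ is not totally geodesic, Theorem \ref{geodesic} applies with $t=\frac13$, since $\frac98(4\pi/3)^3\cdot17<1410<\sqrt d$. So $(p\lambda-D)\cdot C>0$, and $\Omega^p_X(\log D)(-D)$ is nef on $\widetilde C$. Its map to $\Omega^p_X$ is generically an isomorphism on $\widetilde C$, so $\Omega^p_X$ is nef there as well.

If $C$ is totally geodesic, let $\mathcal N^*$ be the conormal bundle of the immersion $\widetilde C\to X$. By Lemma \ref{spheres} it is a subbundle of the pullback of $\Omega^1_X(\log D)$. It is a direct summand: the orthogonal splitting is holomorphic, and near $D$ it is given by the $d\zeta_j$ and $dq/q$. Hence $\mathcal N^*\langle-\lambda\rangle$ is nef. The pullback of $\Omega^p_X$ is an extension of $\bigwedge^{p-1}\mathcal N^*\otimes K_{\widetilde C}$ by the nef bundle $\bigwedge^p\mathcal N^*$. The quotient is nef too, because Lemma \ref{spheres} gives
\[
(p-1)\lambda\cdot C+\deg K_{\widetilde C}=\big((p+1)\lambda-D\big)\cdot C\geq0.\qedhere
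\]
\end{proof}

\begin{remark}
On a totally geodesic four-punctured sphere, the quotient $\mathcal N^*\otimes K_{\widetilde C}$ of $\Omega^2_X$ has degree $1-n$. The lattices of Proposition \ref{sharp} give such spheres, so Corollary \ref{forms} does not extend to $p=2$.
\end{remark}

\end{document}
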